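\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{remark}{\medskip\noindent{\bf Remark.}}{\hfill$\diamondsuit$\par\medskip}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}

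\title{Self-Dual Metrics, Hardy's Inequality,\\ and Holomorphic Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the LeBrun--Mason correspondence between self-dual
split-signature conformal structures on $S^2\times S^2$ and totally real
embeddings $\RP^3\hookrightarrow\CP_3$, near the standard ones. The embedding
attached to a metric is obtained from a Neumann series on the standard $\CP_3$,
which converges by Hardy's inequality. No abstract twistor space has to be
constructed or recognized. In the other direction, a contraction on $L^2(S^1)$
produces all the relevant holomorphic disks, under an explicit Lipschitz bound
on the embedding.
\end{abstract}

\section{Introduction}

Penrose's nonlinear graviton construction \cite{pnlg} recovers a self-dual
conformal $4$-manifold from a family of rational curves in a complex $3$-fold.
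Atiyah, Hitchin, and Singer \cite{AHS} made this into a global theory for
Riemannian metrics. In signature $({+}{+}{-}{-})$ the self-duality equation
$W_-=0$ is no longer elliptic, and LeBrun and Mason \cite{LM}, building on their
study of Zoll surfaces \cite{lmzoll}, found that the curves should be replaced by
holomorphic disks with boundary on a totally real submanifold.

The model is $M=S^2\times S^2$ with the metric $g_0=h\oplus(-h)$, where $h$ is
the round metric. Its points are the oriented lines in $\RP^3$, and each of these
lines bounds half of a complex line in $\CP_3$. Our purpose is to give a simpler
proof of the central result of \cite{LM}, Theorem C of that paper, which describes
the deformations of this picture.

\begin{main}[LeBrun--Mason]\label{corr}
In the $C^\infty$ topology, there are arbitrarily small open neighborhoods
\begin{itemize}
\item $\cU$ of $[g_0]$ among the smooth self-dual split-signature conformal
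structures on $S^2\times S^2$, and
\item $\cV$ of the standard embedding among the smooth totally real embeddings
$\RP^3\hookrightarrow\CP_3$,
\end{itemize}
such that passing to the moduli space of holomorphic disks is a bijection from the
equivalence classes in $\cV$ to the equivalence classes in $\cU$.
\end{main}

The equivalence relations call for a comment. The anti-self-dual totally null
$2$-planes, or {\em $\beta$-planes}, of an oriented split-signature $4$-manifold
form a circle bundle $F$. We call an orientation of its fibers a
{\em $\beta$-orientation}. Structures near $[g_0]$ inherit one from the model; in
\cite{LM} it is supplied by a choice of space-time orientation. Two conformal
structures are equivalent if they are related by a diffeomorphism preserving the
orientation and the $\beta$-orientation. Two embeddings are equivalent if their
images are related by $PSL(4,\CC)$. We also prove the theorem for {\em all}
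orientation-preserving diffeomorphisms, in which case complex conjugation must be
adjoined to $PSL(4,\CC)$. The statement in \cite{LM} does not make this
distinction, but we show in \S\ref{match} that it is needed. In neither version
are the equivalences required to be near the identity.

A $\beta$-orientation singles out a bundle $\cZ\to M$ of closed disks with boundary
$F$, consisting of half of the complex $\beta$-planes. If the metric is self-dual,
$F$ is foliated by the lifts of {\em $\beta$-surfaces}, the surfaces whose tangent
planes are $\beta$-planes. The proof in \cite{LM} collapses these leaves, uses
their projective flatness to show that the quotient carries a Lipschitz
almost-complex structure, and integrates that structure by the Hill--Taylor
version of the Newlander--Nirenberg theorem. The resulting $3$-fold is then
recognized as $\CP_3$ through deformation theory and theorems of Nakamura and
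Koll\'ar. We bypass all of these steps. Call a smooth map $\cZ\to\CP_3$ a
{\em twistor map} if it is holomorphic on each disk and constant on each leaf.
The model has a tautological twistor map $\Psi_0$, and we perturb its four
homogeneous coordinates.

\begin{main}\label{maps}
Every smooth self-dual metric $g$ sufficiently near $g_0$ has a twistor map
$\Phi_g$, and $\Phi_g\to\Psi_0$ in $C^\infty(\cZ)$ as $g\to g_0$ in $C^\infty$.
\end{main}

Two observations make this work. First, $\RP^3$ has real codimension $3$ in
$\CP_3$, so Hardy's inequality lets us perturb $\dbar$ by terms that are
discontinuous, and even unbounded, along $\RP^3$. Second, $SO(4)$ commutes with the
unperturbed operator and acts transitively on $F$, which forces the solutions to be
smooth up to the boundary of $\cZ$.

For the converse, regard a smooth vector field on $\RP^3$ as a map
$v:\RR^4\to\RR^4$ with $X\cdot v(X)=0$ and $v(tX)=tv(X)$ for all real $t$, and put
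$$P_v=\{[X+iv(X)]~|~X\in\RR^4-0\}\subset\CP_3 .$$
We call $P_v$ {\em admissible} if $v$ has Lipschitz constant $\kappa<1$. Every
smooth embedding which is $C^1$ close to the standard one has admissible image.
Let $Q$ be the quadric $z\cdot z=0$, where the dot always denotes the standard
complex-bilinear form. A {\em degree-one disk} of $P=P_v$ is a smooth map of the
closed disk to $\CP_3$ which is holomorphic in the interior, sends the boundary to
$P$, and meets $Q$ exactly once, counting multiplicity.

\begin{main}\label{disks}
If $P$ is admissible, then each point of $Q\approx S^2\times S^2$ lies on exactly
one degree-one disk of $P$, up to reparameterization. For $y\in P$, let
$\Sigma_y\subset Q$ consist of the points whose disks have $y$ on their boundary.
There is a unique split-signature conformal structure $[g_P]$ on $Q$ for which
the $\Sigma_y$ are $\beta$-surfaces. It is smooth and self-dual, it depends
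continuously on $P$ in the $C^\infty$ topology, and all its null geodesics are
embedded circles.
\end{main}

In \cite{LM} this structure is constructed for $P$ in an unspecified $C^3$
neighborhood of $\RP^3$, using the perturbation theory of Globevnik and Oh, a
regularity theorem of Chirka, and a doubling construction. Here the disks come
from the contraction mapping principle, and the metric from a count of zeros. The
assertion about null geodesics is not needed for Theorem~\ref{corr}. We include it
to recover the periodicity statement which accompanies that theorem in \cite{LM}.
The results of \cite{LM} on topology, on K\"ahler metrics, and on metrics far from
$g_0$ are not treated here.

Several of our ingredients have earlier sources. The material of \S\ref{sd} comes
from \cite{pnlg,AHS,LM}. The view of $\cZ$ as a real blow-up is close to that of
Eastwood and Graham \cite{EG} and of Rochon \cite{rochon}, who also proved a
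uniqueness theorem for families of disks in $\CP_2$. For geodesic flows on
surfaces, Bohr, Monard, and Paternain \cite{BMP} construct holomorphic blow-down
maps directly, by means of the X-ray transform; analogues of Lemma~\ref{holo} and
Proposition~\ref{inj} for magnetic flows appear in \cite{BP}. That sections persist
when cohomology vanishes is an idea of Kodaira and Spencer \cite{KS}, and
$\dbar+\dbar^*$ is also perturbed in \cite{LM}, after the twistor space has been
built. Deducing regularity from a group action is the parameter trick of
Angenent \cite{ang}. Our equation for the disks is a form of Bishop's \cite{bishop},
applied to homogeneous graphs like those used by Mason \cite{mason}. For its
solution in Lebesgue spaces compare \cite{sukhov}, and for the use of rotations to
gain a derivative compare \cite{YY}.

Beyond elementary differential geometry, function theory, and Banach-space
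calculus, we use only the Sobolev embedding theorems, interior elliptic estimates,
and the following consequence of the Hodge theorem and of the vanishing of
$H^q(\CP_3,\cO(1))$ for $q>0$ \cite{GH}: for the Fubini--Study metric,
\begin{equation}\label{hodge}
\dbar+\dbar^*:\ W^{1,2}\big(\Lambda^{0,\rm even}\otimes\cO(1)\big)
\longrightarrow L^2\big(\Lambda^{0,\rm odd}\otimes\cO(1)\big)
\quad\mbox{is onto.}
\end{equation}
On a manifold with boundary, `smooth' will always mean smooth up to the boundary.

\section{Self-Duality and Spinors}\label{sd}

We realize $M$ as the Grassmannian of oriented $2$-planes in $\RR^4$, with
tautological bundle $S$. If $(a,b)$ is an oriented orthonormal basis of $S_x$, then
$x\mapsto[a+ib]$ identifies $M$ with $Q$. The Pl\"ucker map
$x\mapsto a\wedge b\in\RR^3\oplus\RR^3$ identifies $M$ with $S^2\times S^2$ in such
a way that, up to a constant factor, $g_0$ is the determinant on
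$TM=\Hom(S,S^\perp)$.

More generally, let $S'$ be a rank-$2$ real bundle with an area form, and suppose
we are given an isomorphism
\begin{equation}\label{spin}
TM\cong\Hom(S,S')=S\otimes S' ,
\end{equation}
where $S^*$ is identified with $S$ by its area form. The determinant is then a
split-signature metric $g$, whose Levi-Civita connection is the tensor product of
area-preserving connections on $S$ and $S'$. We orient $M$ so that the
$\beta$-planes are the planes $\pi\otimes S'=\{\xi~|~\xi(\pi)=0\}$, for
$\pi\in S-0$. Thus $F=\PP(S)$. Every metric $g$ near $g_0$ arises in this way,
with $S'=S^\perp$, from the automorphism $(g_0^{-1}g)^{1/2}$ of $TM$.

In all cases, therefore, we may use the same disk bundle. Put
$$\cC=\{(x,\pi)~|~\pi\in S_x\otimes\CC,\ \pi\neq0,\ \re\pi\wedge\im\pi\geq0\},
\qquad \cZ=\cC/\CC^\times .$$
The fibers $D_x$ of $\cZ$ are closed disks, and their boundary orientations define
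the $\beta$-orientation. We call $[a+ib]$ the {\em center} of $D_x$. Let
$$\Psi_0:\cZ\to\CP_3,\qquad \Psi_0(x,[\pi])=[\pi].$$
Sections of $L=\Psi_0^*\cO(1)$ are functions on $\cC$ satisfying
$f(x,\lambda\pi)=\lambda f(x,\pi)$.

Given a local frame $e_1,e_2$ of $S'$, let $w_j$ be the vector field on the total
space of $S$ whose value at $\pi$ is the horizontal lift of
$\xi_j=\pi\otimes e_j$. The span of $w_1$ and $w_2$ projects to a field of
$2$-planes $E\subset TF$.

\begin{lem}[Penrose]\label{lax}
If $g$ is self-dual, then $[w_1,w_2]=c_1w_1+c_2w_2$, with $c_j$ linear in $\pi$.
For any $g$, the lift to $F$ of a $\beta$-surface is tangent to $E$; and if every
$\beta$-plane is tangent to a $\beta$-surface, then $g$ is self-dual.
\end{lem}
\begin{proof}
As $\nabla$ is torsion-free, the horizontal part of $[w_1,w_2]$ is the lift of
$\pi\otimes(\nabla_{\xi_1}e_2-\nabla_{\xi_2}e_1)$, which has the form
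$c_1w_1+c_2w_2$. The vertical part is $-R(\xi_1,\xi_2)\pi$, where $R$ is the
curvature of $S$. Under $\Lambda^-\cong\odot^2S\cong\mathfrak{sl}(S)$, the bivector
$\xi_1\wedge\xi_2$ is a multiple of $\pi\odot\pi$, an endomorphism which kills
$\pi$. The $\Lambda^-\to\Lambda^-$ block of the curvature operator is $W_-$ plus a
scalar. Viewing $W_-$ as a binary quartic, we conclude that $R(\xi_1,\xi_2)\pi$ is
a non-zero multiple of $W_-(\pi,\pi,\pi,\cdot)$. This proves the first assertion.

Now suppose a surface has tangent planes $\pi\otimes S'$. Then
$$0\equiv[\xi_1,\xi_2]\equiv\nabla_{\xi_1}\pi\otimes e_2-\nabla_{\xi_2}\pi\otimes e_1
\pmod{\pi\otimes S'},$$
so the line $\RR\pi$ is parallel along the surface. Hence the lift is tangent to
$E$. Moreover $R(\xi_1,\xi_2)\pi\in\RR\pi$, so that $W_-(\pi,\pi,\pi,\pi)=0$. If
this holds for every $\pi$, then $W_-=0$.
\end{proof}

Assume now that $g$ is self-dual. The coefficients of the $w_j$ are polynomial in
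$\pi$, so the same formulas define complex vector fields on $\cC$, with the same
bracket relation. Together with the $\partial/\partial\bar\pi_A$, $A=1,2$, they span
an involutive $\CC^\times$-invariant distribution. This projects to an involutive
distribution $\cD\subset T_\CC\cZ$ of rank $3$, which contains $E$ along $F$. The
kernel of the projection is spanned by $\sum\bar\pi_A\,\partial/\partial\bar\pi_A$,
which kills sections of $L$. Differentiation on $\cC$ therefore defines a flat
partial connection $\nabla$ on $L$ along $\cD$.

\begin{lem}\label{holo}
A smooth map $\Phi:\cZ\to\CP_3$ is a twistor map if and only if
$\Phi_*\cD\subset T^{0,1}\CP_3$.
\end{lem}
\begin{proof}
On vertical vectors the condition says that $\Phi$ is holomorphic on each $D_x$.
When this holds, the $(1,0)$-part of $\Phi_*w_j$ is holomorphic and homogeneous in
$\pi$. It thus vanishes identically if and only if it vanishes for real $\pi$, that
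is, if and only if $\Phi_*E=0$.
\end{proof}

For $g_0$, the connection on $S$ is induced from $\RR^4$ by orthogonal projection,
so the derivative of $\pi\in\RR^4$ along $w_j$ is $\xi_j(\pi)=0$. Thus $\Psi_0$ is
a twistor map for $g_0$. We write $E_0$ and $\cD_0$ for the distributions of $g_0$.
Its partial connection is the restriction of the pulled-back Fubini--Study
connection $\nabla^0$, since both annihilate the linear functions on $\CC^4$ along
$\cD_0$.

\section{Constructing the Twistor Map}\label{twist}

The boundary of $\cZ$ has an $SO(4)$-invariant collar $F\times[0,\delta]$, given by
$$(\pm(a,b),r)\longmapsto\big(\mathrm{span}(a,b),\,[a\cos r+ib\sin r]\big).$$
On this collar $\Psi_0$ is the normal exponential map of $\RP^3$ in polar
coordinates. Moreover, $\Psi_0$ identifies the interior of $\cZ$ with
$\CP_3-\RP^3$. Extend $r$ to a smooth invariant function on $\cZ$ which is positive
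in the interior. We need two familiar properties of polar coordinates in
codimension~$3$:
\begin{itemize}
\item[(a)] the Jacobian of $\Psi_0$ is $r^2$ times a nowhere-zero smooth function;
\item[(b)] if $Y$ is a smooth vector field on $\CP_3$, then $rY$ lifts smoothly to
$\cZ$.
\end{itemize}

Throughout this section $g$ is self-dual and near $g_0$. A $g$-dependent section of
a bundle over $\cZ$ will be called {\em small} if it is smooth and tends to zero in
$C^\infty(\cZ)$ as $g\to g_0$. We begin by straightening the foliation, using the
classical argument of Ehresmann.

\begin{lem}\label{straight}
There is a diffeomorphism $\phi$ of $\cZ$, tending to the identity in $C^\infty$ as
$g\to g_0$, such that $\phi^*E=E_0$.
\end{lem}
\begin{proof}
Identify $\RR^4$ with the quaternions and write $b=qa$, with $q$ a unit imaginary
quaternion. Then $F=\RP^3\times S^2$, the map $\Psi_0|_F$ is the first projection,
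and $E_0$ is tangent to the spheres. For $g$ near $g_0$, the integrable distribution
$E$ is transverse to the compact fibers of $F\to S^2$, and so is a flat connection
on this bundle. Since $S^2$ is simply connected, parallel transport from one fiber
gives a diffeomorphism of $F$ taking $E_0$ to $E$. It tends to the identity, by
continuous dependence for ordinary differential equations. Write it as
$p\mapsto\exp_p\eta(p)$ for a fixed metric on $F$, and extend it over the collar by
$(p,r)\mapsto(\exp_p(\chi(r)\eta(p)),r)$, where $\chi$ is a cut-off function.
\end{proof}

Orthogonal projection between nearby lines in $\CC^4$ identifies $\phi^*L$ with $L$.
For the rest of this section, $\cD$ and $\nabla$ denote the pull-backs under $\phi$
of the distribution and partial connection of $g$. We now compare their Dolbeault
complex with the standard one.

\begin{lem}\label{operator}
On $\CP_3-\RP^3$ there is a first-order operator $\dbar_g$ from $\cO(1)$-valued
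$(0,q)$-forms to $\cO(1)$-valued $(0,q+1)$-forms such that $\dbar_g^2=0$, and such
that a section $f$ satisfies $\dbar_gf=0$ if and only if $\nabla f=0$ along $\cD$.
Both $\dbar_g-\dbar$ and its formal adjoint have the form
\begin{equation}\label{form}
B_1\nabla^0+r^{-1}B_0,
\end{equation}
where $B_0$ and $B_1$ are small homomorphisms between bundles pulled back from
$\CP_3$.
\end{lem}
\begin{proof}
Near a point of $F$, choose a frame of $\cD_0$ whose first two members lie in $E_0$
along $F$. Project it orthogonally to $\cD$, using a fixed smooth metric on $\cZ$,
to obtain a frame $t_1,t_2,t_3$. Since $E_0\subset\cD$, the fields $t_1$ and $t_2$
still lie in $E_0$ along $F$, and are killed there by $\Psi_{0*}$. Hence
$$r^{-1}\Psi_{0*}t_1,\qquad r^{-1}\Psi_{0*}t_2,\qquad \Psi_{0*}t_3$$
are smooth sections of $\Psi_0^*T_\CC\CP_3$, which differ by small terms from their
values for $g_0$. Those values lie in $T^{0,1}$, and by (a) they are linearly
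independent even along $F$. Thus the image of $\cD$ over the interior is the graph
of a small homomorphism $\Psi_0^*T^{0,1}\to\Psi_0^*T^{1,0}$.

It follows that the ideal $I$ of forms which vanish on this graph is complementary
to $\Lambda^{0,*}$. Let $p$ be the projection onto $\Lambda^{0,*}$ along $I$. It
differs from the standard projection $p_0$ by a small term. Extend $\nabla$ to a
connection $\nabla^0+\alpha$ on $L$, where $\alpha$ is a small $1$-form on $\cZ$,
and set $\dbar_g=p\circ d^\nabla$. Involutivity says that $d^\nabla$ preserves
$I\otimes L$, and flatness along $\cD$ says that the curvature lies in $I$. Hence
$\dbar_g^2=0$, and the kernel on sections is as stated. Finally,
$$\dbar_g-\dbar=(p-p_0)\,d^{\nabla^0}+p\,(\alpha\wedge\cdot).$$
By (b), $r\alpha$ is a small section of $\Psi_0^*T^*_\CC\CP_3$, so this operator has
the form (\ref{form}). Taking its formal adjoint introduces one derivative of
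$B_1$, and by (b) again this derivative is $r^{-1}$ times a small section.
\end{proof}

These coefficients need not be continuous, or even bounded, on $\CP_3$. However,
if $\varphi$ is smooth on $(0,\delta]$ and $\varphi(\delta)=0$, then integrating
$(r|\varphi|^2)'$ over $[\varepsilon,\delta]$, applying Cauchy--Schwarz, and letting
$\varepsilon\to0$ gives Hardy's inequality
\begin{equation}\label{hardy}
\int_0^\delta|\varphi|^2\,dr\leq4\int_0^\delta|\varphi'|^2\,r^2dr .
\end{equation}
In view of (a), this implies $\|u/r\|_{L^2}\leq C\|u\|_{W^{1,2}}$ on $\CP_3$. An
operator of the form (\ref{form}) therefore maps $W^{1,2}$ to $L^2$, with norm at
most $C(\sup|B_0|+\sup|B_1|)$.

Let $B=\dbar_g+\dbar_g^*-\dbar-\dbar^*$, acting on forms of even degree. Let $G$ be
the right inverse of (\ref{hodge}) whose image is $L^2$-orthogonal to the kernel.
It commutes with $SO(4)$. We take $g$ so close to $g_0$ that $\|GB\|<1$ and that
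$\dbar_g+\dbar_g^*$ is elliptic off $\RP^3$. Given a linear function $\ell$ on
$\CC^4$, viewed as a section of $\cO(1)$, put
\begin{equation}\label{neumann}
u=(1+GB)^{-1}\ell=\sum_{n\geq0}(-GB)^n\ell\ \in\ W^{1,2},
\end{equation}
and write $u=f+\omega$, with $f$ of degree $0$ and $\omega$ of degree $2$.

\begin{prop}\label{sections}
The section $f$ satisfies $\dbar_gf=0$ and extends smoothly to $\cZ$. Moreover,
$f-\ell$ is small.
\end{prop}
\begin{proof}
We have
$$(\dbar_g+\dbar_g^*)u=(\dbar+\dbar^*)(1+GB)u=(\dbar+\dbar^*)\ell=0,$$
and the degree-one part of this equation is $\dbar_gf+\dbar_g^*\omega=0$. We claim
that these two terms are orthogonal. For smooth forms supported away from $\RP^3$,
such orthogonality follows from $\dbar_g^2=0$. These forms are dense in $W^{1,2}$,
because the gradient of a cut-off at $r\sim\varepsilon$ has squared $L^2$ norm
$O(\varepsilon^{-2}\varepsilon^3)$. As both operators are bounded from $W^{1,2}$ to
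$L^2$, the claim follows. Hence $\dbar_gf=0$.

As $g\to g_0$, we have $u\to\ell$ in $W^{1,2}$. Interior elliptic estimates for
$(\dbar_g+\dbar_g^*)(u-\ell)=-B\ell$ show that $u$ is smooth off $\RP^3$, and tends
to $\ell$ in $C^\infty$ on compact subsets of $\CP_3-\RP^3$. It remains to study
$f$ on the collar.

For $\rho\in SO(4)$, equation (\ref{neumann}) gives
$$\rho u=\big(1+G\,\rho B\rho^{-1}\big)^{-1}\rho\ell .$$
The operator $\rho B\rho^{-1}$ is obtained from $B$ by rotating the coefficients
$B_0$ and $B_1$. These are small, and $SO(4)$ acts smoothly on the compact manifold
$\cZ$. Thus $\rho\mapsto\rho B\rho^{-1}$ is a smooth map into the bounded operators
$W^{1,2}\to L^2$, and it tends to zero with all its derivatives as $g\to g_0$. The
same is therefore true of $\rho\mapsto\rho(u-\ell)\in W^{1,2}$. Let
$Y_1,\dots,Y_6$ be the generators of the action on sections of $L$. Differentiating
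at $\rho=1$, we see that for every word $Y^J$ in these generators, $Y^Jf$ lies in
$L^2(\CP_3)$ and tends to $Y^J\ell$ there.

Now $SO(4)$ is transitive on $F$, so its generators span the tangent spaces of
the level sets of $r$ on the whole closed collar. On the other hand, $\cD$ contains
a vector field transverse to these level sets, obtained via $\phi$ from the
$(0,1)$-direction of the disks. The equation $\dbar_gf=0$ therefore implies
$$\partial_rf=m_0f+\sum m_jY_jf,$$
where $\partial_r$ denotes the radial $\nabla^0$-derivative, which commutes with the
$Y_j$. The coefficients are smooth on the closed collar, and converge in $C^\infty$
to those of the corresponding identity for $\ell$. By induction, each
$\partial_r^kY^Jf$ is a combination of finitely many $Y^{J'}f$, with coefficients of
the same kind. So every derivative of $f-\ell$ on the collar is square-integrable
for the measure $r^2dr\,d\mathrm{vol}_F$, with norm tending to zero. Applying
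(\ref{hardy}) to each derivative, cut off near $r=\delta$, removes the weight $r^2$.
The Sobolev embedding theorem on the collar completes the proof.
\end{proof}

Apply this to the four coordinate functions of $\CC^4$. For $g$ near $g_0$ the
resulting sections $f_1,\dots,f_4$ have no common zero, and their ratios are
annihilated by $\cD$. By Lemma~\ref{holo},
$$\Phi_g=[f_1:f_2:f_3:f_4]\circ\phi^{-1}$$
is a twistor map. This proves {\bf Theorem~\ref{maps}}.

\section{Finding the Holomorphic Disks}\label{family}

A point of $\CP_3-Q$ has a representative $z=X+iY$ with $z\cdot z>0$, unique up to
a real factor. The condition means that $X\cdot Y=0$ and $|Y|<|X|$. This identifies
$\CP_3-Q$ with the open unit ball bundle of $T\RP^3$, and $P_v$ with the graph of
$v$. In particular, the image of an embedding $C^1$ close to the standard one is an
admissible $P_v$, where $v$ depends continuously on the embedding.

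Fix an admissible $P=P_v$, and put
$$\hat P=\{X+iv(X)~|~X\in\RR^4\}\subset\CC^4 .$$
Any difference of two points of $\hat P$, and any tangent vector to $\hat P-0$,
satisfies
\begin{equation}\label{cone}
|\im\sigma|\leq\kappa\,|\re\sigma| .
\end{equation}
Since $\kappa<1$, it follows that $\hat P-0$ is totally real, and hence so is $P$.

An oriented basis of $S_x$ identifies the fiber of $\cC$ with
$$\cC_0=\{\pi\in\CC^2-0~|~\re\pi\wedge\im\pi\geq0\}.$$
Setting $o=\frac12(1,i)$, we can write the points of $\cC_0$ as
$\pi=\lambda(o+\zeta\bar o)$, with $\lambda\neq0$ and $|\zeta|\leq1$. Then
$\pi\cdot\pi=\lambda^2\zeta$, and the real unit circle
$\pi=(\cos\theta,\sin\theta)$ is given by $\lambda=e^{-i\theta}$,
$\zeta=e^{2i\theta}$. Let $\cH_k$ be the space of maps $\cC_0\to\CC^4$ of the form
$\lambda^kU(\zeta)$, where $U$ is smooth on the closed disk and holomorphic in its
interior. By the zeros of such a map we mean those of $U$.

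\begin{lem}\label{zeros}
Let $\sigma\in\cH_k$ satisfy {\rm(\ref{cone})} for all real $\pi$. If $\sigma$
vanishes at $m$ interior points and $n$ boundary points, where $2m+n>k$, then
$\sigma=0$.
\end{lem}
\begin{proof}
For each interior zero, divide $\sigma$ by a real definite quadratic form in $\pi$
which vanishes there. For each boundary zero, divide by a real linear form. This
preserves smoothness and (\ref{cone}), so we may assume that $k<0$. On the unit
circle, $\sigma\cdot\sigma$ then has only positive Fourier modes. Hence
$$0=\re\int\sigma\cdot\sigma\,d\theta\geq(1-\kappa^2)\int|\re\sigma|^2\,d\theta,$$
and $\sigma=0$.
\end{proof}

We next construct the disks, in homogeneous form.

\begin{prop}\label{bishop}
For each $z\in\CC^4-0$ with $z\cdot z=0$, there is a unique $Z_z\in\cH_1$ which
sends $o$ to $z$ and real vectors to $\hat P$. It satisfies
$Z_z\cdot Z_z=c\,\pi\cdot\pi$ for a constant $c>0$. The map
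$(z,\pi)\mapsto Z_z(\pi)$ is smooth, and depends continuously on $v$ in the
$C^\infty$ topology.
\end{prop}
\begin{proof}
We work with $\RR^4$-valued functions on the unit circle which are odd under the
antipodal map. The Hilbert transform
$He^{in\theta}=-i\,\mathrm{sgn}(n)e^{in\theta}$ is an $L^2$ isometry on such
functions. We want $X+iv(X)-2\re(ze^{-i\theta})$ to have only positive Fourier
modes, which is to say that
\begin{equation}\label{fix}
X+Hv(X)=2\re(ze^{-i\theta}).
\end{equation}
The map $X\mapsto Hv(X)$ is a contraction of $L^2$. So (\ref{fix}) has a unique
solution $X_z\in L^2$ for every $z\in\CC^4$, and $z\mapsto X_z$ is Lipschitz. By
uniqueness,
\begin{equation}\label{rotate}
X_z(\theta+t)=X_{e^{-it}z}(\theta).
\end{equation}
The difference quotients of $X_z$ are therefore bounded in $L^2$, so $X_z$ and
$v(X_z)$ lie in $W^{1,2}$. Thus $X_z+iv(X_z)$ is the boundary value of a map
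$Z_z=\lambda U(\zeta)$, with $U$ continuous on the closed disk, holomorphic in the
interior, and equal to $z$ at $0$.

Now let $z$ be null and non-zero. Then $U\cdot U/\zeta$ is holomorphic, and has
the real boundary values $|X_z|^2-|v(X_z)|^2$. It is therefore a constant $c$.
Since $X_z\not\equiv0$, we have $c>0$, and so $X_z$ vanishes nowhere.

Consequently, the left side of (\ref{fix}) is a smooth map $W^{1,2}\to W^{1,2}$
near $X_z$. Its derivative is $1+HK$, where $K=dv(X_z)$, and this operator is
invertible on $L^2$ because $|K|\leq\kappa$. Differentiation is an isomorphism
$W^{1,2}\to L^2$ on odd functions, and
$$\big((1+HK)\eta\big)'=(1+HK)\eta'+HK'\eta .$$
The last term is compact in $\eta$, since $K'\in L^2$ and $W^{1,2}$ embeds compactly
in $C^0$. So $1+HK$ is injective and of index zero on $W^{1,2}$, and hence
invertible there. By the implicit function theorem, $X_z(0)$ is smooth in $z$. By
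(\ref{rotate}), $X_z(\theta)$ is then smooth in $(z,\theta)$, and it follows that
$Z_z(\pi)$ is smooth in $(z,\pi)$.

Finally, the left side of (\ref{fix}) is of class $C^k$ in
$(v,X)\in C^{k+2}\times W^{1,2}$. The same argument thus shows that $X_z(0)$ is of
class $C^k$ in $(v,z)$. As $k$ is arbitrary, this gives the continuous dependence.
\end{proof}

Given an oriented orthonormal basis $(a,b)$ of $S_x$, define
$$Z(x,\pi_1a+\pi_2b)=Z_{(a+ib)/2}(\pi_1,\pi_2).$$
The normalization says that $Z(x,\cdot)$ is the identity on the line $\CC(a+ib)$,
so by uniqueness $Z$ does not depend on the basis. Since
$Z\cdot Z=c\,\pi\cdot\pi$, the map $Z:\cC\to\CC^4$ has no zeros, and it induces a
smooth map
$$\Psi_P=[Z]:\cZ\longrightarrow\CP_3 .$$
The same identity shows that $\Psi_P|_{D_x}$ is a degree-one disk, which meets $Q$
at $x$. For $v=0$ we have $Z=\pi$ and $\Psi_P=\Psi_0$.

\begin{prop}\label{all}
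Every degree-one disk of $P$ is a reparameterization of some $\Psi_P|_{D_x}$, and
is injective on its boundary. If $A\in PSL(4,\CC)$ and $AP$ is also admissible,
then $A$ takes the degree-one disks of $P$ to those of $AP$.
\end{prop}
\begin{proof}
Parameterize a degree-one disk so that it meets $Q$ at $\zeta=0$. It has a
nowhere-zero lift $\tilde Z\in\cH_1$: choose a hyperplane missing the boundary
curve, and clear the finitely many poles of the affine coordinates. Divide
$\tilde Z$ by a square root of the nowhere-zero function
$\tilde Z\cdot\tilde Z/\pi\cdot\pi$ on the disk. Then
$\tilde Z\cdot\tilde Z=\pi\cdot\pi$ is positive for real $\pi$, so $\tilde Z$ sends
real vectors to $\hat P$. Hence $\tilde Z$ is one of the $Z_z$.

Suppose that $Z_z$ took proportional values at two independent real vectors. The
ratio would be real, so the linear map $T$ agreeing with $Z_z$ at both vectors
would send $\RR^2$ onto a real line in $\hat P$. Lemma~\ref{zeros} would give
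$Z_z=T$, which is impossible because $Z_z$ has no zeros.

Finally, the quadrics $Q$ and $A^{-1}Q$ both miss $P$. The ratio of their defining
polynomials has a continuous logarithm on $P$, since $P$ has finite fundamental
group. By the argument principle, any holomorphic disk with boundary on $P$ meets
the two quadrics equally often.
\end{proof}

\section{Recovering the Conformal Structure}\label{metric}

To find the metric, we linearize the boundary condition. For $x\in M$ and $k=0,1$,
let $V_k$ be the real vector space of those $\sigma\in\cH_k$ for which
$\sigma(\pi)\in T_{Z(x,\pi)}\hat P$ whenever $\pi$ is real. In local coordinates on
$M$ and an oriented local trivialization of $S$, we have
$\partial Z/\partial\pi_A\in V_0$, and $V_1$ contains the eight elements
\begin{equation}\label{eight}
\frac{\partial Z}{\partial x_j}\quad(j=1,\dots,4),\qquad
\pi_A\frac{\partial Z}{\partial\pi_{A'}}\quad(A,A'=1,2).
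\end{equation}

\begin{lem}\label{linear}
The elements {\rm(\ref{eight})} form a basis of $V_1$, and
$V_1=\pi_1V_0\oplus\pi_2V_0$. Evaluation at any real $\pi\neq0$ is an isomorphism
$V_0\to T_{Z(x,\pi)}\hat P$. Moreover, $\Psi_P$ is a local diffeomorphism on the
interior of $\cZ$.
\end{lem}
\begin{proof}
At an interior point of $\cC$, the values of (\ref{eight}) span the image of $dZ$
over $\RR$, because $\mathfrak{gl}(2,\RR)\pi=\CC^2$ there. Over the center of
$D_x$ this image is all of $\CC^4$. Indeed, $Z$ maps the locus over the centers
diffeomorphically to the cone over $Q$, and the disks are transverse to $Q$. So the
eight elements are linearly independent.

By Lemma~\ref{zeros}, evaluation at a real point is injective on $V_0$, and so
$\dim V_0\leq4$. The kernel of evaluation at $(1,0)$ on $V_1$ is $\pi_2V_0$. Hence
$$8\leq\dim V_1\leq\dim V_0+4\leq8,$$
and equality holds throughout. If $\pi_1\sigma_1+\pi_2\sigma_2=0$ with
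$\sigma_A\in V_0$, then each $\sigma_A$ has a real zero, and so vanishes. Thus
$V_1=\pi_1V_0\oplus\pi_2V_0$. Finally, Lemma~\ref{zeros} shows that evaluation at
any interior point is injective on $V_1$, so $dZ$ is invertible at every such
point.
\end{proof}

As $x$ varies, the spaces $V_1$ form a smooth vector bundle, with local frame
(\ref{eight}). So do the spaces $V_0$, since $\pi_2V_0$ is the kernel of a
surjective evaluation map on $V_1$. Let $N\subset V_0$ be the plane spanned by the
$\partial Z/\partial\pi_A$, and set $S'=V_0/N$. By the lemma, $V_1=\Hom(S,V_0)$,
and the last four elements of (\ref{eight}) span $\Hom(S,N)$. Therefore
$$TM\longrightarrow\Hom(S,S'),\qquad
\xi\longmapsto\partial_\xi Z \bmod \Hom(S,N)$$
is an isomorphism. It is globally defined, since a change of trivialization alters
$\partial_\xi Z$ by an element of $\Hom(S,N)$. As $M$ is simply connected, $S'$
admits an area form, and we are in the situation of (\ref{spin}). We define $[g_P]$
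to be the resulting conformal class.

Everything here is built from derivatives of $Z$, and so depends continuously on
$v$. For $v=0$ we have $V_0=\RR^4$ and $N=S$, and we recover $[g_0]$. The path $tv$,
$0\leq t\leq1$, shows that the induced orientation of $M$ is always the standard
one.

\begin{prop}\label{selfdual}
The map $\Psi_P|_F:F\to P$ is a submersion. The sets $\Sigma_y$ are compact
embedded $\beta$-surfaces of $[g_P]$, and their lifts are the fibers of this map.
The structure $[g_P]$ is self-dual, and $\Psi_P$ is a twistor map for it.
\end{prop}
\begin{proof}
Consider the restriction of $Z$ to $S-0$ near a point $(x,\pi)$, and choose the
trivialization so that $\pi=(1,0)$. Write
$\partial_\xi Z=\pi_1\sigma_1+\pi_2\sigma_2$. Then $dZ(\xi,\dot\pi)$ is the value at
$\pi$ of
$$\sigma_1+\sum\dot\pi_A\frac{\partial Z}{\partial\pi_A}\ \in\ V_0 .$$
By Lemma~\ref{linear}, $dZ$ maps onto $T\hat P$, and its kernel projects
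isomorphically onto $\{\xi~|~\sigma_1\in N\}$. This is the $\beta$-plane
$\pi\otimes S'$. Hence $\Psi_P|_F$ is a submersion whose fibers are the lifts of
immersed $\beta$-surfaces. The fibers are compact, and they project injectively to
$M$ by Proposition~\ref{all}. Every $\beta$-plane is thus tangent to some
$\Sigma_y$, and Lemma~\ref{lax} gives the remaining assertions.
\end{proof}

The tangent planes of the $\Sigma_y$ sweep out the null cones, and so determine
$[g_P]$. Only the null geodesics remain to be discussed. The map $\tau$ used below
is a form of the developing map of \cite{LM}.

\begin{prop}
Every maximal null geodesic of $[g_P]$ is an embedded circle.
\end{prop}
\begin{proof}
Let $\tau:\Sigma_y\to\PP(T_yP)$ send $x$ to the tangent line of
$\Psi_P(\partial D_x)$ at $y$. We claim that $\tau$ is a local diffeomorphism. Lift
a regular curve $x(s)$ in $\Sigma_y$ to $S$ so that $Z$ is constant along the lift,
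and trivialize $S$ so that the lift is $(1,0)$. Then $\partial_sZ=\pi_2\sigma$ with
$\sigma\in V_0-N$. The line $\tau(x(s))$ is spanned by
$(\partial Z/\partial\pi_2)(1,0)$, modulo $Z(1,0)=(\partial Z/\partial\pi_1)(1,0)$.
The $s$-derivative of this spanning vector is $\sigma(1,0)$, which is independent
of both vectors by Lemma~\ref{linear}. This proves the claim.

Now let $\gamma(t)$ be a null geodesic of $g\in[g_P]$. Then
$\dot\gamma=\pi\otimes e$ with $\pi$ and $e$ parallel, so the lift $[\pi]$ is
tangent to $E$, and $\gamma$ lies in some $\Sigma_y$. The covector
$g(\dot\gamma(t),\cdot)$, pulled back to $F$, kills both $E$ and the vertical
direction. It therefore descends to a non-zero $\eta_t\in T_y^*P$ which kills
$\tau(\gamma(t))$. By varying the initial data, we can realize any
$\dot y\in T_yP$ by a family of null geodesics $\gamma_s\subset\Sigma_{y(s)}$. Then
$$\frac{d}{dt}\,\eta_t(\dot y)=\frac{d}{dt}\,g(\dot\gamma,\partial_s\gamma_s)
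=\tfrac12\,\partial_s\,g(\dot\gamma_s,\dot\gamma_s)=0 .$$
Thus $\eta_t$ is constant, and $\tau\circ\gamma$ lies in a projective line. The
inverse image of this line is a compact $1$-manifold, so $\gamma$ lies in an
embedded circle. If its image were a proper arc, the unparameterized geodesic
equation would persist to an end-point of the arc, and $\gamma$ could be continued
through that point.
\end{proof}

This completes the proof of {\bf Theorem~\ref{disks}}.

\section{Establishing the Correspondence}\label{match}

We now put the two constructions together. By an {\em isomorphism} we mean a
conformal diffeomorphism preserving the orientation and the $\beta$-orientation.

Suppose that $\Phi$ is a twistor map for a self-dual structure $[g]$ on $M$, and
that each $\Phi|_{D_x}$ is a degree-one disk of one admissible $P$. Let
$\psi(x)\in Q=M$ be the point where this disk meets $Q$. The intersection is
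transverse, so $\psi$ is smooth.

\begin{lem}\label{recognize}
If $\psi$ is a diffeomorphism, it is an isomorphism from $[g]$ to $[g_P]$.
\end{lem}
\begin{proof}
By Proposition~\ref{all}, $\Phi|_{D_x}=\Psi_P\circ\mu_x$ for a biholomorphism
$\mu_x:D_x\to D_{\psi(x)}$. On the leaf through $p\in\partial D_x$, the map $\Phi$
has a constant value $y$, so $\psi$ carries the corresponding $\beta$-surface into
$\Sigma_y$. Thus $d\psi$ takes the $\beta$-plane $p$ to the $\beta$-plane
$\mu_x(p)$. It therefore preserves the null cones, the orientation, and the
$\beta$-orientation.
\end{proof}

\begin{prop}\label{surj}
Every self-dual $[g]$ sufficiently near $[g_0]$ is isomorphic to $[g_P]$, where $P$
is the image of an embedding $\iota_g:\RP^3\hookrightarrow\CP_3$ which tends to the
standard one in $C^\infty$ as $[g]\to[g_0]$.
\end{prop}
\begin{proof}
Represent $[g]$ by the metric near $g_0$ with the same volume form. The map
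$\Phi_g\circ\phi$ of \S\ref{twist} is constant on the spheres of
$F=\RP^3\times S^2$, and so induces a map $\iota_g:\RP^3\to\CP_3$. By
Theorem~\ref{maps} this tends to the standard embedding, so it is an embedding with
admissible image $P$ when $g$ is near $g_0$. Since $\Phi_g$ is near $\Psi_0$,
Rouch\'e's theorem shows that each $\Phi_g|_{D_x}$ has degree one, and the implicit
function theorem shows that $\psi$ is $C^1$ close to the identity. Hence $\psi$ is
a diffeomorphism, and Lemma~\ref{recognize} applies.
\end{proof}

\begin{prop}\label{inj}
Let $P$ and $P'$ be admissible. Then $[g_P]$ and $[g_{P'}]$ are isomorphic if and
only if $P'=AP$ for some $A\in PSL(4,\CC)$.
\end{prop}
\begin{proof}
If $P'=AP$, then $\Phi=A\Psi_P$ restricts to a degree-one disk of $P'$ on each
fiber, by Proposition~\ref{all}. The associated map $\psi$ has a smooth inverse,
obtained in the same way from $A^{-1}$. So Lemma~\ref{recognize} applies.

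Conversely, an isomorphism acts on complex $\beta$-planes, and thereby lifts to a
diffeomorphism $\tilde\psi$ of $\cZ$ which is holomorphic on the fibers and matches
up the two foliations. Thus $\Psi_P$ and $\Psi_{P'}\circ\tilde\psi$ are both
twistor maps for $[g_P]$, and both are local diffeomorphisms on the interior, by
Lemma~\ref{linear}. The first maps a neighborhood of the centers diffeomorphically
onto a tubular neighborhood $\Omega$ of $Q$. By Lemma~\ref{holo},
$$\Theta=\Psi_{P'}\circ\tilde\psi\circ\Psi_P^{-1}:\ \Omega\longrightarrow\CP_3$$
is a local biholomorphism.

The Jacobian of $\Theta$ is an isomorphism $\cO(4)\cong\Theta^*\cO(4)$. Since
$\Omega$ is simply connected, it has a fourth root $\cO(1)\cong\Theta^*\cO(1)$.
Hence $\Theta$ is given by four holomorphic functions on the cone over $\Omega$,
homogeneous of degree $1$. Their second derivatives are sections of $\cO(-1)$, and
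so vanish on every projective line in $\Omega$. The lines near a ruling of $Q$
cover an open set, so these derivatives vanish identically. Thus $\Theta$ is the
restriction of some $A\in PSL(4,\CC)$. Analytic continuation along the disks now
gives $\Psi_{P'}\circ\tilde\psi=A\Psi_P$ on all of $\cZ$. Restricting to $F$, we
obtain $P'=AP$.
\end{proof}

Let $\cV_0$ be any open neighborhood of the standard embedding whose members have
admissible image. Choose an open neighborhood $\cU$ of $[g_0]$, as small as we
please, on which Proposition~\ref{surj} holds with $\iota_g\in\cV_0$. Let $\cV$
consist of those embeddings in $\cV_0$ for which $[g_P]$ is isomorphic to a member
of $\cU$. The structures isomorphic to members of $\cU$ form an open set, and
$[g_P]$ depends continuously on $P$. So $\cV$ is an open neighborhood of the
standard embedding. The map from classes in $\cV$ to classes in $\cU$ is well
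defined and injective by Proposition~\ref{inj}, and surjective by
Proposition~\ref{surj}.

Finally, complex conjugation takes $P=P_v$ to $\bar P=P_{-v}$, and takes the
degree-one disks of $P$ anti-holomorphically to those of $\bar P$. Its restriction
to $Q$ thus carries $\Sigma_y$ to $\Sigma_{\bar y}$. It is a conformal map from
$[g_P]$ to $[g_{\bar P}]$ which preserves the orientation and reverses the
$\beta$-orientation. Hence $[g_P]$ and $[g_{P'}]$ are related by an
orientation-preserving diffeomorphism if and only if $P'$ is projectively
equivalent to $P$ or to $\bar P$. Both versions of {\bf Theorem~\ref{corr}} are now
proved.

\begin{remark}
In general $P$ and $\bar P$ are not projectively equivalent, so conjugation cannot
be omitted from the second version. Take a convex polyhedron
$\Pi\subset\RR^3\subset\RP^3$ with no non-trivial projective symmetry. Let $v$ be
an arbitrarily small smooth vector field which vanishes outside $\Pi$ and is
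nowhere real-analytic inside it. For both $P_v$ and $P_{-v}$, the set of points near
which the submanifold is real-analytic is $\RP^3-\Pi$. If $AP_v=P_{-v}$, then $A$
preserves this set, so $A$ is real and preserves $\Pi$. Hence $A=1$ and $v=-v$, a
contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ang} S.~B. Angenent, {\em Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin, and I.~M. Singer,
{\em Self-duality in four-dimensional Riemannian geometry},
Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem{bishop} E.~Bishop, {\em Differentiable manifolds in complex Euclidean
space}, Duke Math. J. 32 (1965), 1--21.

\bibitem{BMP} J.~Bohr, F.~Monard, and G.~P. Paternain,
{\em Local and global blow downs of transport twistor space}, arXiv:2403.05985.

\bibitem{BP} J.~Bohr and G.~P. Paternain,
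{\em Zoll magnetic structures and ruled surfaces}, arXiv:2606.25173.

\bibitem{EG} M.~Eastwood and C.~R. Graham,
{\em The involutive structure on the blow-up of $\RR^n$ in $\CC^n$},
arXiv:math/9611201.

\bibitem{GH} P.~Griffiths and J.~Harris, {\em Principles of Algebraic Geometry},
Wiley, New York, 1978.

\bibitem{KS} K.~Kodaira and D.~C. Spencer,
{\em On deformations of complex analytic structures I, II},
Ann. of Math. 67 (1958), 328--466.

\bibitem{lmzoll} C.~LeBrun and L.~J. Mason,
{\em Zoll manifolds and complex surfaces},
J. Differential Geom. 61 (2002), 453--535.

\bibitem{LM} C.~LeBrun and L.~J. Mason,
{\em Nonlinear gravitons, null geodesics, and holomorphic disks},
Duke Math. J. 136 (2007), 205--273. Our references are to the preprint,
arXiv:math/0504582.

\bibitem{mason} L.~J. Mason,
{\em Gravity from holomorphic discs and celestial $Lw_{1+\infty}$ symmetries},
arXiv:2212.10895.

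\bibitem{pnlg} R.~Penrose, {\em Nonlinear gravitons and curved twistor theory},
Gen. Relativity Gravitation 7 (1976), 31--52.

\bibitem{rochon} F.~Rochon,
{\em On the uniqueness of certain families of holomorphic disks}, arXiv:0709.1118.

\bibitem{sukhov} A.~Sukhov,
{\em On holomorphic mappings of strictly pseudoconvex domains},
arXiv:2104.11919, \S3.

\bibitem{YY} Y.~Yang and Z.~You,
{\em Foliations and laminar currents for $C^2$ maximal plurisubharmonic functions},
arXiv:2610.28262, \S5.

\end{thebibliography}

\end{document}
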